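\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cF}{{\cal F}}
\newcommand{\pd}{\partial}
\newcommand{\half}{\tfrac{1}{2}}

\begin{document}

\title{\textbf{Scale invariance, Lie brackets and the drift of tradables}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A homogeneous solution of the pricing PDE is replicated by its delta hedge,
whatever the drifts of the tradables. We determine for which drifts the
resulting prices are consistent. The volatility matrix is smooth but may be
degenerate, and a trader may switch between finitely many delta hedges at
arbitrary stopping times. Under constant-rank assumptions, prices are unique if
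and only if the drift lies in the Lie algebra generated by the volatility
fields and the scaling field. There is no arbitrage if and only if the drift
lies in the span of these fields and their \emph{single} Lie brackets. Both
conditions are gauge-invariant, and both can hold when no equivalent martingale
measure exists. The drift is irrelevant altogether precisely when the fields
and their single brackets span all directions. We also show that the test by
null-portfolios proposed by Hoogland and Neumann does not guarantee unique
prices.
\end{abstract}

\newpage

\section{Introduction}

The seller of an option needs no opinion on where prices are heading. The hedge
is computed from the volatilities, and it delivers the payoff whether the market
rises or falls. Yet expected returns cannot be arbitrary. If two assets carry the
same risk and grow at different rates, one payoff can be manufactured at two
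different costs, and the cost of a hedge no longer deserves to be called a price.
A theory which prices by hedging must therefore say which drifts it tolerates.
The answer should not depend on the unit in which prices are quoted.

Hoogland and Neumann~\cite{HN} built such a theory on the homogeneity of prices,
a property used earlier by Merton~\cite{Me} and Jamshidian~\cite{Ja}. They showed
that a homogeneous solution of a gauge-invariant PDE is the value of a
self-financing portfolio, with no change of measure involved. For uniqueness and
absence of arbitrage they proposed a test: every deterministic relation between
the tradables defines a portfolio of value zero, and these null-portfolios should
be self-financing. Martingale theory, which admits all self-financing strategies,
requires that the drift be a common rate plus a linear combination of the
volatilities~\cite{FR}. The zero-curvature condition of Farinelli~\cite{Fa} is of
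this second kind. With fewer Brownian factors than price ratios the two
requirements can be far apart, and we shall see that neither describes the delta
hedges.

Absence of arbitrage among delta hedges has been proved under nondegeneracy
assumptions. Bender, Sottinen and Valkeila~\cite{BSV} use a conditional small-ball
property and restrict the stopping times. Schied and Voloshchenko~\cite{SV} work
path by path, with recursive PDE hedges on fixed dates and with a functional
extension, and assume a positive definite covariance matrix. Bender~\cite{Be}
allows arbitrary stopping times for piecewise constant portfolios. He reduces
absence of arbitrage to two properties of the paths, `no obvious arbitrage' and
`two-way crossing', and verifies the second one for perturbations of nondegenerate
martingales. We follow his reduction. These works do not identify the admissible
drifts of a degenerate market.

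In this paper we give necessary and sufficient conditions on the drift, for
uniqueness and for absence of arbitrage separately. The first follows from the
support theorem and the controllability ideas of Kunita~\cite{Ku}. Related ideas
were applied to relative arbitrage in~\cite{FKR}. The second is our main result,
and supports cannot decide it: two markets with the same volatilities and the same
support in path space may fall on different sides. The dividing line runs between
single and double Lie brackets. The same line is familiar from the diagonal of
hypoelliptic heat kernels~\cite{BL}. Small-time expansions of the kind used for
gamma constraints~\cite{CST} account for part of the proof. The main difficulty is
a claim whose price vanishes to infinite order at the moment it is bought. To the
best of our knowledge the criteria are new. They require smooth coefficients and a
diffusion model, so they do not contain the pathwise theorem of~\cite{SV}.

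The article is organized as follows. Section~\ref{sec:pricing} contains the
theory. Subsection~\ref{sec:model} defines the market and the strategies, and
subsection~\ref{sec:gauge} introduces the gauge-invariant conditions and states
the theorem. Uniqueness is treated in subsection~\ref{sec:unique}. In
subsection~\ref{sec:arb} we construct an arbitrage when single brackets do not
account for the drift, and in subsection~\ref{sec:noarb} we exclude arbitrage when
they do. Section~\ref{sec:appl} gives applications, including a counterexample to
the null-portfolio test. We conclude in section~\ref{sec:concl}. The appendix
collects the tools from stochastic analysis.

\section{Pricing by delta hedging}
\label{sec:pricing}

We consider a frictionless market of $n+1$ tradables with positive prices $x_\mu$,
$\mu=0,\dots,n$, and a horizon $T$. The indices $i,j$ of price ratios run from $1$
to $n$, and the indices $a,c$ of Brownian factors from $1$ to $k$. All sums are
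written out. The filtration $(\cF_t)$ satisfies the usual conditions and $W$ is a
$k$-dimensional Brownian motion with respect to it.

\subsection{The market and its strategies}
\label{sec:model}

The prices follow
\[
  dx_\mu=x_\mu\big(\alpha_\mu(t,x)\,dt+\sigma_\mu(t,x)\cdot dW\big).
\]
The coefficients are homogeneous of degree zero, so they are functions of $t$ and
of $y_i=\log(x_i/x_0)$. We assume that they belong to $C_b^\infty(\R\times\R^n)$,
that is, they are smooth and bounded together with all derivatives. The market may
be started at any time $t_0<T$ from any prices. Conditions required `at every
point' refer to all $(t,x)$ with $t<T$.

A \emph{claim} with expiry $S\le T$ is a function $V(t,x)$, homogeneous of degree
one in $x$, continuous for $t\le S$ and of class $C^{1,2}$ for $t<S$, which solves
\begin{equation}\label{eq:pde}
  \cL V\equiv V_t+\half\sum_{\mu,\nu}\sigma_\mu\cdot\sigma_\nu\,
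  x_\mu x_\nu V_{x_\mu x_\nu}=0
\end{equation}
and satisfies $|V/x_0|\le Ce^{C|y|}$ on bounded time intervals. As in~\cite{HN},
Euler's relation and It\^o's formula give
\[
  V=\sum_\mu x_\mu V_{x_\mu},\qquad dV=\sum_\mu V_{x_\mu}\,dx_\mu .
\]
Thus the delta hedge of a claim is self-financing for every drift.

A \emph{delta strategy} consists of finitely many stopping times
$t_0=\tau_0\le\dots\le\tau_N=T$ and claims $V_0,\dots,V_{N-1}$. The claim $V_l$ is
chosen at time $\tau_l$, in the sense that it and its expiry depend measurably on
$\cF_{\tau_l}$. It does not expire before $\tau_{l+1}$, and it is hedged
continuously on $[\tau_l,\tau_{l+1}]$. Switching is self-financing:
\[
  V_{l-1}(\tau_l,x(\tau_l))=V_l(\tau_l,x(\tau_l)).
\]
The initial value, or cost, is deterministic. No lower bound on the value is
imposed. Each $x_\mu$ is a claim, so piecewise constant portfolios are included.
By merging the switching times one sees that the difference of two delta
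strategies is a delta strategy.

We say that \emph{prices are unique} if, from every initial state, two delta
strategies with almost surely equal terminal values have the same cost. A
\emph{delta arbitrage} is a delta strategy, from some initial state, which costs
nothing and whose terminal value is nonnegative almost surely and positive with
positive probability.

\subsection{Gauge-invariant conditions on the drift}
\label{sec:gauge}

The scaling symmetry, the volatilities and the drift define vector fields
\[
  E=\sum_\mu x_\mu\pd_{x_\mu},\qquad
  X_a=\sum_\mu\sigma_{\mu a}x_\mu\pd_{x_\mu},\qquad
  D=\sum_\mu\alpha_\mu x_\mu\pd_{x_\mu}.
\]
At each point we form three subspaces $H_1\subset H_2\subset H_\infty$ of
$\R^{n+1}$. The space $H_1$ is spanned by $E$ and the $X_a$. To obtain $H_2$ we add
the brackets $[X_a,X_c]$, and to obtain $H_\infty$ we add all iterated brackets of
the $X_a$. In components, $D\in H_2$ reads
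\begin{equation}\label{eq:drift}
  \alpha_\mu=r+\lambda\cdot\sigma_\mu
  +\sum_{a<c}\gamma_{ac}\,\big(X_a\sigma_{\mu c}-X_c\sigma_{\mu a}\big),
\end{equation}
with $r,\lambda,\gamma$ independent of $\mu$. The classical condition $D\in H_1$ is
the case $\gamma=0$.

A change of numeraire adds a multiple of $E$, with a coefficient of degree zero,
to each $X_a$. It also adds an element of $H_1$ to $D$. Since $E$ commutes with the
$X_a$, the three spaces and the three conditions $D\in H_m$ are gauge-invariant.

We may therefore choose $x_0$ as numeraire and write $V=x_0v(t,y)$. Put
$\nu_i=\sigma_i-\sigma_0$ and
\[
  A_a=\sum_i\nu_{ia}\pd_{y_i},\qquad
  b=\sum_i(\alpha_i-\alpha_0-\sigma_0\cdot\nu_i)\,\pd_{y_i}.
\]
Then Eq.~\eqref{eq:pde} becomes $Lv=0$, where
\[
  L=\pd_t+\half\sum_{i,j}\nu_i\cdot\nu_j\,\pd_{y_i}\pd_{y_j}
    -\half\sum_i|\nu_i|^2\pd_{y_i}=B+\half\sum_aA_a^2 .
\]
The last equality defines the field $B$, which is $\pd_t$ plus a spatial field. The
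state $z_t=(t,y_t)$ has generator $L+b$, that is,
\begin{equation}\label{eq:sde}
  dz=(B+b)\,dt+\sum_aA_a\circ dW_a .
\end{equation}
We write $P_z$ for its law when started at $z$, and $Q_z$ for the law with $b$
replaced by zero. The two laws are singular in general. Under $Q_z$ the process
$v(z_t)$ is a martingale up to expiry, by the growth bound.

The map $x\mapsto y$ sends $E$ to zero, $X_a$ to $A_a$ and $D$ to
$b+\sum_a\sigma_{0a}A_a$. Hence $D\in H_\infty$ says that $b$ lies in the span of
the $A_a$ and their iterated brackets. After absorbing $\sigma_0$ into $\lambda$,
Eq.~\eqref{eq:drift} becomes
\begin{equation}\label{eq:b}
  b=\sum_a\lambda_aA_a+\sum_{a<c}\gamma_{ac}[A_a,A_c].
\end{equation}

One implication below uses a regularity condition on the volatilities. It says
that the deterministic relations of the pricing equation cut out manifolds.
\begin{itemize}
\item[(R)] Every point $z$ lies on a smooth submanifold $M$ of space-time to which
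  $B,A_1,\dots,A_k$ are tangent, and whose tangent space at $z$ is spanned by these
  fields and their iterated brackets.
\end{itemize}
This holds whenever the volatilities are real-analytic~\cite{Na}. By Frobenius'
theorem it also holds whenever the span in question has locally constant
dimension, in particular under H\"ormander's condition.

\begin{theorem}\label{th:main}
\begin{itemize}
\item[(a)] If $D\in H_\infty$ at every point, prices are unique. If
  $D\notin H_\infty$ at a point near which $\dim H_\infty$ is constant, they are
  not.
\item[(b)] If $D\notin H_2$ at some point, there is a delta arbitrage which hedges
  a single claim and has an almost surely positive terminal value.
\item[(c)] If (R) holds, and Eq.~\eqref{eq:drift} holds near every point with smooth
  coefficients $r,\lambda,\gamma$ of degree zero, there is no delta arbitrage.
\end{itemize}
In particular, if (R) holds and $H_2$, $H_\infty$ have locally constant dimension,
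\begin{align*}
  \text{prices are unique}&\iff D\in H_\infty\text{ at every point},\\
  \text{there is no delta arbitrage}&\iff D\in H_2\text{ at every point}.
\end{align*}
\end{theorem}

The last statement follows from (a)--(c). Indeed, if $\dim H_2$ is locally
constant, we can select a local basis among the spanning fields, and the
coefficients of $D$ in this basis are smooth.

The following heuristic explains the role of $H_2$. In a short time $t$ the noise
moves the market by about $t^{m/2}$ along a bracket of length $m$, while the drift
moves it by about $t$. The noise can hide the drift for $m\le2$, but not for
$m\ge3$. The next three subsections contain the proof.

\subsection{Uniqueness of prices}
\label{sec:unique}

Suppose that $D\in H_\infty$ everywhere. We first show that no claim is sure to
gain a fixed amount. For every claim, every $z=(t,y)$ with $t\le S$ and every
$\epsilon>0$,
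\begin{equation}\label{eq:noa}
  P_z\Big(\sup_{t\le u\le S}v(z_u)<v(z)+\epsilon\Big)>0 .
\end{equation}
The event has positive $Q_z$-probability. Otherwise the martingale $v(z_u)$, stopped
on reaching $v(z)+\epsilon$, would end at that level almost surely. The event is
also open in the uniform topology. By Lemma~\ref{lem:supp} in the appendix, $P_z$
and $Q_z$ have the same support, and Eq.~\eqref{eq:noa} follows.

Let $Z_t$ be the value of a delta strategy in units of $x_0$. Given $\cF_{\tau_l}$,
the claim $V_l$ is fixed and the future path has law $P_{z_{\tau_l}}$. Suppose
$Z_{\tau_l}<0$ with positive probability. Then Eq.~\eqref{eq:noa} with
$\epsilon=-Z_{\tau_l}$ shows that $Z_{\tau_{l+1}}<0$ with positive probability, and
by induction so is $Z_T$. Any further stopping time, such as the first time $Z$
falls to a given negative level, can be inserted among the switching times. Hence
\begin{equation}\label{eq:pos}
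  Z_T\ge0\ \text{a.s.}\quad\Longrightarrow\quad
  Z_t\ge0\ \text{for all }t\in[t_0,T]\ \text{a.s.}
\end{equation}
Applying this to the difference of two strategies, with both signs, proves that
prices are unique.

For the converse, suppose $D\notin H_\infty$ at a point near which $\dim H_\infty$
is constant. Translate $t$ and $y$ so that this point is $z=0$. Frobenius' theorem
gives a smooth function $g$ near $0$ with
\[
  A_ag\equiv0,\qquad g(0)=0,\qquad bg(0)=1 .
\]
By subtracting a multiple of $t$ we arrange $Bg(0)=0$. Fix $\delta>0$ such that
$|Bg|\le1/8$ and $bg\ge7/8$ for $0\le t\le\delta$, $|y|\le\delta$. The process
$g(z_t)$ has no noise term. So, as long as the path stays in this cylinder,
\[
  g(z_t)\le t/8\quad\text{under }Q_0,\qquad g(z_t)\ge3t/4\quad\text{under }P_0 .
\]
For $0<h<\min(\delta,T)$ choose $f\in C_b^\infty$ with $0\le f\le1$ such that
\begin{align*}
  f&=0\quad\text{on }\{|y|\le\delta/4,\ g(h,y)\le h/4\},\\
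  f&=1\quad\text{on }\{|y|\ge\delta/2\}\cup\{|y|\le\delta,\ g(h,y)\ge h/2\}.
\end{align*}
Let $v$ be the claim with payoff $f$ and expiry $h$; see (A1) in the appendix. The
$Q$-probability that $y$ moves by $\delta/4$ within time $h$ tends to zero with $h$,
uniformly in the starting point. For small $h$ we therefore have $v(0)\le1/4$, and
$v(t,y)\ge3/4$ whenever $|y|=\delta$ and $0\le t\le h$.

Under $P_0$ the path either reaches $|y|=\delta$ by time $h$, or it ends at a point
where $f=1$. In both cases $v(z_t)$ passes through the level $1/2$. Hedge the claim
until this happens and then hold $x_0$. This delivers half a unit of $x_0$ at a cost
of at most a quarter of a unit. Part (a) is proved.

\subsection{Arbitrage beyond single brackets}
\label{sec:arb}

Suppose $D\notin H_2$ at a point, again taken to be $z=0$. We look for a claim whose
noise is of smaller order than its drift. There is a covector $p$ such that, at this
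point,
\[
  p\cdot A_a=0,\qquad p\cdot[A_a,A_c]=0,\qquad p\cdot b=1 .
\]
If $\nabla_yv(0)=p$, then at the origin
\[
  A_aA_cv=\nabla_y^2v(A_a,A_c)+m_{ac},\qquad m_{ac}=p\cdot(\nabla A_c)A_a .
\]
The matrix $m_{ac}$ is symmetric because $p$ annihilates the brackets. Moreover
$\sum_au_am_{ac}=0$ whenever $\sum_au_aA_a(0)=0$. So it defines a symmetric form on
the span of the $A_a(0)$, and there is a symmetric matrix $\Gamma$ with
$\Gamma(A_a,A_c)=-m_{ac}$.

Take finitely many payoffs in $C_b^\infty$ whose second-order Taylor polynomials at
$y=0$ form a basis of the polynomials of degree at most two. By (A1), for a
sufficiently small expiry $h>0$ the corresponding claims have the same property at
time $0$. A linear combination of them has value $0$, gradient $p$ and Hessian
$\Gamma$ at the origin. This claim has bounded derivatives and satisfies
\[
  v(0)=0,\qquad A_av(0)=0,\qquad A_cA_av(0)=0,\qquad bv(0)=1 .
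\]

Under $P_0$ we have
\[
  v(z_t)=\int_0^tbv(z_u)\,du+N_t,\qquad
  N_t=\sum_a\int_0^tA_av(z_u)\,dW_a .
\]
Since $\E|A_cA_av(z_u)|^2=O(u)$, It\^o's formula gives $\E|A_av(z_u)|^2=O(u^2)$.
Doob's inequality then gives $\E\sup_{u\le t}N_u^2=O(t^3)$. By the Borel--Cantelli
lemma along $t=2^{-l}$ we get $N_t=o(t)$, and so $v(z_t)/t\to1$ almost surely. The
stopping time
\[
  \tau=\inf\{t>0:\ v(z_t)\le t/2\}\wedge h
\]
is therefore positive, and $v(z_t)\ge t/2$ on $[0,\tau]$. Hedge the claim until
$\tau$ and then hold $x_0$. The strategy costs nothing, is never in debt, and ends
with at least $\tau/2$ units of $x_0$. This proves (b).

\subsection{No arbitrage from single brackets}
\label{sec:noarb}

We now make the assumptions of (c). For a claim $v$ and a starting point $z=(t,y)$
with $t<S$, define
\[
  \rho^\pm=\inf\{u\ge t:\ \pm(v(z_u)-v(z))>0\}\wedge S .
\]
The key fact is that a claim cannot begin to gain without also beginning to lose.

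\begin{proposition}\label{pr:cross}
$P_z(\rho^+=\rho^-)=1$.
\end{proposition}

This implies (c). Let a delta strategy have cost zero and $Z_T\ge0$. Since
$H_2\subset H_\infty$, Eq.~\eqref{eq:pos} shows that $Z\ge0$ at all times. Suppose
$Z_{\tau_l}=0$. For the claim $V_l$, started at $\tau_l$, we then have
$\rho^-\ge\tau_{l+1}$. The proposition, applied conditionally on $\cF_{\tau_l}$, gives
$\rho^+\ge\tau_{l+1}$. Hence $Z_{\tau_{l+1}}=0$, and by induction $Z_T=0$.

It remains to prove the proposition. By the strong Markov property at $\rho^+$ and
the symmetry $v\to-v$, it suffices to show that $P_z(\rho^+=t<\rho^-)=0$ for every
$z$. Suppose this fails at some point. We may take $z=0$ and $v(0)=0$. By
Blumenthal's zero-one law,
\begin{equation}\label{eq:contra}
  \rho^+=0<\rho^-\qquad P_0\text{-almost surely}.
\end{equation}
We derive a contradiction in four steps.

\paragraph{Step 1: eliminating the deterministic relations.}
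Let $M$ be the manifold through $0$ given by (R). By Eq.~\eqref{eq:b} the field $b$ is
also tangent to $M$, so the path initially stays on $M$. Since $Bt=1$, there are local
coordinates $(t,\xi)\in\R\times\R^d$ on $M$. If $d=0$, then $A_a$ and $b$ vanish on $M$
and $v(z_t)$ is initially constant, contrary to Eq.~\eqref{eq:contra}. Let $d\ge1$. The
restriction of $L$ to $M$ satisfies H\"ormander's condition near $0$, so the restriction
of $v$ is smooth there by (A3).

Multiply $v$, the $A_a$, the spatial part of $B$ and the coefficients $\lambda,\gamma$
by a smooth cutoff function, and redefine $b$ by Eq.~\eqref{eq:b}. All these objects are
now smooth and compactly supported in $\R^{1+d}$, and they are unchanged in a
neighbourhood $O$ of the origin. In particular $Lv=0$ in $O$. The process is unchanged
until it leaves $O$, so Eq.~\eqref{eq:contra} persists. We write $z_t=(t,\xi_t)$. The
process $\xi$ stays in a ball $K$ outside which all spatial fields vanish.

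\paragraph{Step 2: the claim vanishes to infinite order.}
Put $A_0=B$, $\hat A_0=B+b$ and $\hat A_a=A_a$. For a word $I=(i_1,\dots,i_l)$ in the
letters $0,\dots,k$, let $A_I=A_{i_1}\cdots A_{i_l}$, and define $\hat A_I$ likewise.
The weight $\|I\|$ counts the letter $0$ twice and every other letter once. We claim that
$A_Iv(0)=0$ for all $I$.

Suppose not, and let $m\ge1$ be the least weight for which this fails. Consider the free
associative algebra on $e_0,\dots,e_k$, with all words of weight greater than $m$ set to
zero. Let $\ell$ be the nonzero linear functional $\ell(e_I)=A_Iv(0)$. It vanishes on
words of weight less than $m$. Put
\[
  \hat e_0=e_0+\sum_{a<c}\gamma_{ac}(0)\,(e_ae_c-e_ce_a),\qquad \hat e_a=e_a .
\]
Insert Eq.~\eqref{eq:b} in $\hat A_I$ and expand by Leibniz' rule. A term which contains
some $\lambda_a$, or a derivative of some $\gamma_{ac}$, is a smooth multiple of an
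operator $A_{I'}$ with $\|I'\|<\|I\|$. Therefore
\[
  \hat A_Iv(0)=\ell(\hat e_I)\qquad\text{for }\|I\|\le m .
\]
Let $g$ and $\hat g$ solve the linear equations
\[
  dg=g\Big(e_0\,dt+\sum_ae_a\circ dW_a\Big),\qquad
  d\hat g=\hat g\Big(\hat e_0\,dt+\sum_ae_a\circ dW_a\Big),
\]
with $g_0=\hat g_0=1$. In terms of iterated integrals, $\hat g_t=\sum_I\hat e_IJ_I(t)$.
The stochastic Taylor formula (A4) and Brownian scaling show that $t^{-m/2}v(z_t)$
converges in law to $\ell(\hat g_1)$ as $t\downarrow0$. By Eq.~\eqref{eq:contra},
$P_0(v(z_t)<0)\to0$. Hence $\ell(\hat g_1)\ge0$ almost surely.

The drifts of $g$ and $\hat g$ differ by a combination of brackets of the fields
$g\mapsto ge_a$. By Lemma~\ref{lem:supp} the two processes have the same support, so
$\ell(g_1)\ge0$ almost surely as well. On the other hand,
\[
  \E\,\ell(g_1)=\ell\Big(\exp\big(e_0+\half\textstyle\sum_ae_a^2\big)\Big).
\]
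This is zero if $m$ is odd, and equals $L^{m/2}v(0)/(m/2)!=0$ if $m$ is even. Thus
$\ell(g_1)=0$ almost surely, and by scaling $\ell(g_t)=0$ almost surely for every $t$.

By the support theorem (A2), $\ell$ then vanishes on every product
\[
  \exp\big(t_1(e_0+u_1\cdot e)\big)\cdots\exp\big(t_l(e_0+u_l\cdot e)\big),
  \qquad t_1,\dots,t_l\ge0,\quad u_1,\dots,u_l\in\R^k,
\]
where $u\cdot e=\sum_au_ae_a$. Differentiate once in each of $t_1,\dots,t_l$ at zero and
compare coefficients in $u_1,\dots,u_l$. We find $\ell(e_I)=0$ for all $I$, a
contradiction.

So all $A_Iv(0)$ vanish, and by Leibniz' rule so do all $\hat A_Iv(0)$. Now (A4) gives
\begin{equation}\label{eq:flat}
  \E\,v(z_s)^2=O(s^m)\quad\text{as }s\downarrow0,\qquad\text{for every }m .
\end{equation}

\paragraph{Step 3: the drift is controlled by the noise.}
A smooth solution of a hypoelliptic equation need not be analytic, so
Eq.~\eqref{eq:flat} is not yet a contradiction. We use the fact that a single bracket can
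be integrated by parts against the noise. The method is the $L^2$ bound for Feynman--Kac
semigroups, a standard tool for interacting particle systems~\cite{KL}.

The fields $\hat A_0,A_1,\dots,A_k$ and their brackets span $\R^{1+d}$ at the origin. This
follows from (R), because $B=\hat A_0-b$ and $b$ has the form~\eqref{eq:b}. By
Lemma~\ref{lem:dens} there are constants $C,\kappa$ and a sequence $\cal S$ of times
decreasing to zero such that $\xi_s$ has a density bounded by $Cs^{-\kappa}$ for
$s\in\cal S$.

For a smooth function $G$ which is constant outside a compact set, write
\[
  AG=(A_1G,\dots,A_kG),\qquad U=bG-\tfrac14|AG|^2 .
\]
We claim that there are constants $\theta>0$ and $C$, \emph{independent of $G$}, such that
\begin{equation}\label{eq:fk}
  \E\exp\Big(\theta\int_s^tU(z_u)\,du\Big)\le Cs^{-\kappa},
  \qquad s\in{\cal S},\quad s<t\le1 .
\end{equation}

Fix a smooth, compactly supported $\psi\ge0$ on $\R^d$ which equals one on $K$, and put
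\[
  \phi(u,\xi)=\E_{u,\xi}\Big[\psi(\xi_t)\exp\Big(\theta\int_u^tU(z_{u'})\,du'\Big)\Big].
\]
By (A1) this function is smooth and solves $(L+b+\theta U)\phi=0$. It is nonnegative and has
compact support in $\xi$. Multiplying the equation by $2\phi$ and integrating by parts in
$\xi$, we get
\begin{equation}\label{eq:energy}
  -\frac{d}{du}\int\phi^2\le-\int|A\phi|^2+C\int\phi^2+2\theta\int U\phi^2 ,
\end{equation}
where $C$ depends only on the fields. For the bracket terms in $b$ we use
\[
  \int\phi^2\gamma_{ac}\,A_aA_cG
  =-\int(A_cG)\Big(2\gamma_{ac}\,\phi\,A_a\phi+\phi^2\,{\rm div}(\gamma_{ac}A_a)\Big),
\]
and the same identity with the two fields interchanged. With a constant $C_1>0$ independent
of $G$ and $\phi$, this gives
\[
  \int\phi^2\,bG\le C_1\int|AG|\,\phi\,\big(|A\phi|+\phi\big)
  \le\tfrac14\int|AG|^2\phi^2+2C_1^2\int\big(|A\phi|^2+\phi^2\big).
\]
Thus $\int U\phi^2\le2C_1^2\int(|A\phi|^2+\phi^2)$. For $\theta=1/(4C_1^2)$ the gradient terms
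in Eq.~\eqref{eq:energy} cancel, and Gronwall's inequality bounds $\int\phi(s,\cdot)^2$
independently of $G$, $s$ and $t$. The left side of Eq.~\eqref{eq:fk} equals
$\E\,\phi(s,\xi_s)$, which is at most $Cs^{-\kappa}\int_K\phi(s,\cdot)$. This proves
Eq.~\eqref{eq:fk}.

\paragraph{Step 4: a nonnegative claim grows at most polynomially.}
We apply Step 3 to the logarithm of the claim, in the spirit of Moser~\cite{Mo}. Fix
$t\in(0,1]$. Let $\Omega_t$ be the event that $z_u\in O$ and $v(z_u)\ge0$ for all $u\le t$. For
$\epsilon>0$ take a smooth function $F$ on $\R$ with $F(w)=\log(\epsilon+w)$ for
$w>-\epsilon/2$, and put $G=F(v)$. At points of $O$ where $v\ge0$, the equation $Lv=0$ gives
$LG=-\half|AG|^2$. Hence on $\Omega_t$, for $s\in\cal S$ with $s<t$,
\[
  \log\frac{\epsilon+v(z_t)}{\epsilon+v(z_s)}=Y+\int_s^tU(z_u)\,du,
\]
where
\[
  Y=\int_s^tAG(z_u)\cdot dW-\tfrac14\int_s^t|AG(z_u)|^2\,du .
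\]
The variable $e^{Y/2}$ is a stochastic exponential with expectation one. By Markov's inequality
and Eq.~\eqref{eq:fk},
\[
  P_0\Big(Y>2\log\frac1s\Big)\le s,\qquad
  P_0\Big(\int_s^tU(z_u)\,du>\frac{\kappa+1}{\theta}\log\frac1s\Big)\le Cs .
\]
Put $q=2+(\kappa+1)/\theta$. On $\Omega_t$, outside an event of probability at most $(C+1)s$,
\[
  \epsilon+v(z_t)\le s^{-q}\big(\epsilon+v(z_s)\big).
\]
Neither $q$ nor $C$ depends on $\epsilon$, so we may take $\epsilon=s^{q+1}$. By
Eq.~\eqref{eq:flat}, $P_0(v(z_s)>\epsilon)\to0$ as $s\downarrow0$. Hence
\[
  P_0\big(\Omega_t\cap\{v(z_t)>2s\}\big)\to0\qquad\text{along }{\cal S},
\]
and $v(z_t)=0$ almost surely on $\Omega_t$.

Since $\rho^->0$, almost every path belongs to $\Omega_t$ for all small $t$. Using rational $t$
and continuity, we conclude that $v(z_t)$ vanishes on an initial interval. This contradicts
$\rho^+=0$. Proposition~\ref{pr:cross} and Theorem~\ref{th:main} are proved. \qed

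\section{Applications}
\label{sec:appl}

The following examples show that the conditions $D\in H_1$, $D\in H_2$, $D\in H_\infty$ and the
null-portfolio test are all different. In the explicit models we take $\sigma_0=0$ and
$\alpha_0=0$, so that $b=\sum_i\alpha_i\pd_{y_i}$.

\subsection{Log-normal and one-factor markets}

If the volatilities depend only on time, or if $k=1$, all brackets of the $X_a$ vanish. Then
$H_1=H_2=H_\infty$, and by Theorem~\ref{th:main}(b) every violation of the classical drift
condition can be exploited with one delta hedge. The distinctions drawn in this paper appear only
when there are at least two factors and the volatilities depend on the prices.

\subsection{Markets in which the drift is irrelevant}

We can now say exactly when the volatilities alone guarantee consistent pricing.

\begin{corollary}
A volatility structure is free of delta arbitrage for every drift if and only if $H_2=\R^{n+1}$
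at every point.
\end{corollary}

Indeed, if $H_2$ is the whole space, (R) holds with $M$ open and Theorem~\ref{th:main}(c) applies
to every drift. If $H_2$ is a proper subspace at some point, we can choose constants $\alpha_\mu$
with $D\notin H_2$ there and apply part (b). No rank assumption is needed.

For arbitrary self-financing strategies the corresponding condition is $H_1=\R^{n+1}$, which
requires $n\le k$. The dimension count for delta strategies is only $n\le k(k+1)/2$. For example,
take four tradables and two factors, with
\[
  \sigma_1=(1,0),\qquad\sigma_2=(0,\cos y_1),\qquad\sigma_3=(0,\sin y_1).
\]
Then
\[
  A_1=\pd_{y_1},\quad A_2=\cos y_1\,\pd_{y_2}+\sin y_1\,\pd_{y_3},\quad
  [A_1,A_2]=-\sin y_1\,\pd_{y_2}+\cos y_1\,\pd_{y_3}
\]
span $\R^3$ everywhere. No drift produces a delta arbitrage. In particular no drift produces a
simple arbitrage in the sense of~\cite{Be} on a finite horizon.

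Now choose $\alpha_1=0$, $\alpha_2=-\sin y_1$ and $\alpha_3=\cos y_1$. Keep the amounts
$-\sin y_1$ in $x_2$ and $\cos y_1$ in $x_3$, and the balance in $x_0$. The gain is
\[
  -\sin y_1\,\frac{dx_2}{x_2}+\cos y_1\,\frac{dx_3}{x_3}=dt .
\]
So there is a riskless profit, and no equivalent martingale measure exists. By the corollary,
this profit cannot be collected with finitely many delta hedges, however the stopping times are
chosen.

\subsection{Unique prices in the presence of arbitrage}

Take five tradables and two factors, with
\[
  \sigma_1=(1,0),\quad\sigma_2=(0,1),\quad\sigma_3=(0,\cos y_1),\quad\sigma_4=(0,\sin y_1).
\]
The fields $A_1$, $A_2$, $[A_1,A_2]$ and $[A_1,[A_1,A_2]]$ span $\R^4$ everywhere. Prices are
therefore unique for every drift, and the support of the price process does not depend on the
drift. The first three fields are annihilated by the covector
\[
  p=dy_2-\cos y_1\,dy_3-\sin y_1\,dy_4 .
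\]
By Theorem~\ref{th:main} this market is free of delta arbitrage if and only if
\[
  \alpha_2=\alpha_3\cos y_1+\alpha_4\sin y_1
\]
at every point. The classical condition imposes a second equation,
$\alpha_3\sin y_1=\alpha_4\cos y_1$, which the delta hedges do not detect.

\subsection{Null-portfolios revisited}

Finally, take three tradables and one factor, with
\[
  \sigma_1=1,\quad\sigma_2=\cos y_1,\qquad\alpha_1=0,\quad\alpha_2=4,
\]
started at time $0<T$. By It\^o's formula, $w=y_2-\sin y_1$ satisfies
\[
  dw=\big(\alpha_2+\beta(y_1)\big)\,dt,\qquad
  \beta=\half\big(\cos y_1+\sin y_1-\cos^2y_1\big).
\]
In the coordinates $(y_1,w)$ the noise field is $\pd_{y_1}$, and its repeated brackets with the
drift are $\beta^{(l)}\pd_w$, $l\ge1$. Since $\beta$ is analytic and not constant, one of these is
nonzero at each point. By (A5) the ratios $(y_1,y_2)$ have a density at every positive time. They
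therefore satisfy no deterministic relation with nonvanishing gradient, and the test of~\cite{HN}
imposes no condition.

However, $|\beta|\le3/2$. Thus $w_T-w_0\ge5T/2$ in the market, while $w_T-w_0\le3T/2$ under $Q$. Let
$f$ be a smooth step function which is zero below $w_0+3T/2$ and one above $w_0+5T/2$. The claim with
payoff $x_0f(w)$ has price zero, and its hedge delivers one unit of $x_0$ with certainty. Prices are
not unique. The test looks for equalities between tradables, and here the obstruction is an
inequality.

\section{Conclusions and outlook}
\label{sec:concl}

Replication by the homogeneous PDE works for every drift, but the consistency of the resulting prices
depends on the position of the drift in the chain $H_1\subset H_2\subset H_\infty$. The smallest space
is the one required by martingale pricing. For regular volatility structures the middle one is exactly
what excludes arbitrage among delta hedges, and the largest is exactly what makes their cost a unique
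price. All three are computed from the volatilities, without reference to a numeraire.

Two questions remain open. At points where the dimension of $H_2$ or $H_\infty$ jumps, our necessary
and our sufficient conditions need not coincide. We also do not know whether (R) can be dropped for
smooth volatilities which are not analytic. It was used for the smoothness of claims on $M$ and for the
polynomial density bound. It would also be interesting to find the analogue of the single-bracket
condition for drifts which depend on the past, and for prices with jumps.

\appendix

\section{Tools from stochastic analysis}

Consider the equation $d\zeta=Y_0\,dt+\sum_aY_a\circ dW_a$ with smooth vector fields on a Euclidean
space. We use the following known results.

\begin{itemize}
\item[(A1)] \emph{Backward equation}~\cite{Kr}. Let the coefficients of a diffusion, a potential and a
  terminal function $f$ be of class $C_b^\infty$. The Feynman--Kac expectation is smooth, has bounded
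  derivatives on bounded time intervals, and solves the backward equation. It converges to $f$, together
  with its spatial derivatives, as the time to expiry tends to zero.
\item[(A2)] \emph{Support theorem}~\cite{StV}. The support of the law of $\zeta$, in the uniform topology
  on a bounded time interval, is the closure of the set of solutions of
  $\dot\zeta=Y_0+\sum_au_a(t)Y_a$ with smooth, or equivalently piecewise constant, controls $u$. The
  statement is local, so it extends from $C_b^\infty$ fields to linear fields by a cutoff.
\item[(A3)] \emph{Hypoellipticity}~\cite{Ho}. If $Y_0,\dots,Y_k$ and their iterated brackets span the space
  on an open set, every solution of $(Y_0+\half\sum_aY_a^2)v=0$ is smooth there.
\item[(A4)] \emph{Stochastic Taylor formula}~\cite[Ch.~5]{KP}. For $C_b^\infty$ fields and $v\in C_b^\infty$,
  \[
    v(\zeta_t)=\sum_{\|I\|\le m}Y_Iv(\zeta_0)\,J_I(t)+R_m(t),\qquad \E R_m(t)^2=O(t^{m+1}).
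  \]
  Here $J_I(t)=\int_{0<t_1<\dots<t_l<t}\circ\,dW_{i_1}(t_1)\cdots\circ dW_{i_l}(t_l)$, with $W_0(t)=t$.
\item[(A5)] \emph{Density bound}~\cite[Sec.~3]{KS}. Let the fields be of class $C_b^\infty$. Suppose that
  $Y_1,\dots,Y_k$ and their iterated brackets with $Y_0,\dots,Y_k$ span the space at $\zeta_0$. Then
  $\zeta_s$ has a density for $s>0$. For some constants $C,\kappa$ this density is bounded by
  $Cs^{-\kappa}$ when $s\le1$.
\end{itemize}

The first lemma belongs to the circle of ideas in~\cite{Ku}. We include a proof by the averaging method of
Kurzweil and Jarn\'{\i}k~\cite{KJ}.

\begin{lemma}\label{lem:supp}
Let the fields $Y_0,\dots,Y_k$ and $b$ be all of class $C_b^\infty$ or all linear. Suppose that at each point
$b$ lies in the span of $Y_1,\dots,Y_k$ and their iterated brackets. Then replacing $Y_0$ by $Y_0+b$ does not
change the support of the law of $\zeta$.
\end{lemma}

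\begin{proof}
Suppose $Z$ and $Z'$ are among the controlled fields of a control system. Let $Y(t,\zeta)$ be the right-hand
side for some smooth controls, and let $w(t)$ be smooth. Consider
\[
  \dot\zeta=Y+\sqrt{2\omega}\,\big(w\cos\omega t\;Z+\sin\omega t\;Z'\big),
\]
and put $\tilde\zeta=\zeta-\sqrt{2/\omega}\,\big(w\sin\omega t\;Z(\zeta)-\cos\omega t\;Z'(\zeta)\big)$. On
bounded sets,
\[
  \frac{d\tilde\zeta}{dt}=Y-2\big(w\sin\omega t\,\nabla Z-\cos\omega t\,\nabla Z'\big)
  \big(w\cos\omega t\;Z+\sin\omega t\;Z'\big)+O(\omega^{-1/2}).
\]
The right side is $Y+w[Z,Z']$, plus smooth terms multiplied by $\sin2\omega t$ or $\cos2\omega t$, plus
$O(\omega^{-1/2})$. The integrals of the oscillating terms tend to zero, as one sees by integrating by parts.
By Gronwall's inequality, $\zeta$ converges uniformly to the solution of $\dot\zeta=Y+w[Z,Z']$ as
$\omega\to\infty$. By induction, adding finitely many iterated brackets to the controlled fields does not
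enlarge the closure in (A2).

Now take a controlled path for the drift $Y_0+b$. A partition of unity gives a field
$b_\delta=\sum_l\psi_lZ_l$, with finitely many brackets $Z_l$ and smooth $\psi_l$, such that
$|b_\delta-b|<\delta$ on a fixed neighbourhood of this path. Let $\zeta^\delta$ be the path with the same
controls and drift $Y_0+b_\delta$. Gronwall's inequality, with the Lipschitz constant of the original system,
shows that $\zeta^\delta$ is within $O(\delta)$ of the given path. But $\zeta^\delta$ is a controlled path for
the drift $Y_0$, with the additional controls $\psi_l(\zeta^\delta_t)$ on the fields $Z_l$. This proves one
inclusion of the supports. The other follows on replacing $b$ by $-b$.
\end{proof}

The second lemma adapts (A5) to fields which depend on time.

\begin{lemma}\label{lem:dens}
Let $z_t=(t,\xi_t)$ solve $dz=\hat A_0\,dt+\sum_aA_a\circ dW_a$ with $z_0=0$. Assume that $\hat A_0-\pd_t$ and
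the $A_a$ are smooth spatial fields with compact support, and that $\hat A_0,A_1,\dots,A_k$ and their iterated
brackets span $\R^{1+d}$ at the origin. Then there are constants $C,\kappa$ such that $\xi_s$ has a density
bounded by $Cs^{-\kappa}$ for a sequence of times $s\downarrow0$.
\end{lemma}

\begin{proof}
Let $\eta$ be an independent Brownian motion. Put $\chi(\eta)=(3+\sin\eta)/4$ and define the clock
$c(s)=\int_0^s\chi(\eta_u)\,du\in[s/2,s]$. The process $(\eta_s,z_{c(s)})$ is a diffusion with drift field
$\chi\hat A_0$ and noise fields $\pd_\eta$ and $\sqrt\chi\,A_a$. We have
$[\pd_\eta,\chi\hat A_0]=\chi'\hat A_0$ and $\chi'(0)\ne0$. At $\eta=0$, the iterated brackets of
$\chi'\hat A_0$ and the $\sqrt\chi\,A_a$ are nonzero multiples of those of $\hat A_0$ and the $A_a$. So (A5)
applies.

It follows that, for $s\le1$, the law of $z_{c(s)}$ restricted to the event $\{|\eta_s|\le1\}$ has a density
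bounded by $2Cs^{-\kappa}$. Its time marginal has a density $h_s$ on $[s/2,s]$, of total mass greater than
$1/2$. By independence, the restricted law is $h_s(u)\,du\,P(\xi_u\in d\xi)$. Therefore
$h_s(u)P(\xi_u\in d\xi)\le2Cs^{-\kappa}d\xi$ for almost every $u$. Since $h_s\ge1$ on a set of positive measure,
there is a time $u\in[s/2,s]$ at which $\xi_u$ has a density bounded by $2Cs^{-\kappa}\le2Cu^{-\kappa}$. Letting
$s\downarrow0$ gives the sequence.
\end{proof}

\end{document}
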